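\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{note}{Remark}

\newcommand{\AC}{A{\kern-1pt}C_2}
\newcommand{\VM}[1]{\textsc{Var-Memb}(#1)}
\DeclareMathOperator{\var}{var}

\begin{document}
\title{An elementary proof that a minimal nonfinitely based
semigroup generates a polynomially recognizable variety}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Volkov, Goldberg and Kublanovsky showed that the 6-element semigroup
$\AC$ is nonfinitely based, found an identity basis for it, and deduced
a cubic membership test for its variety. We prove all three results
directly on words, using no structure theory of semigroups.
\end{abstract}

\section{Motivation and overview}

For a fixed finite semigroup $B$, the problem \VM{$B$} asks whether a
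given finite semigroup lies in the variety $\var B$ generated by $B$.
This problem can be \textsf{NP}-hard~\cite{JM}. If $B$ has a finite
identity basis, it is solvable in polynomial time by trying all
evaluations of the identities in the basis. Volkov, Goldberg and
Kublanovsky~\cite{VGK} showed that the converse fails: their 6-element
semigroup $\AC$ is nonfinitely based, and yet \VM{$\AC$} is solvable in
cubic time. This semigroup, also known as $A_2^g$, is one of the four
nonfinitely based semigroups of the least possible order~\cite{LZ}, and
it generates a limit variety~\cite{LV11}.

The difficult part of~\cite{VGK} is to show that a certain infinite
system of identities is a basis for $\AC$. The proof there has four
stages. A splitting lemma of Lee and Volkov~\cite{LV07} reduces the task
to so-called connected words. A long rewriting argument shows that the
values of these words are regular. Kublanovsky's separation
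lemma~\cite[Lemma~3.2]{HKMST} then transfers the question to completely
0-simple semigroups. Finally, these are handled by means of Rees
matrices and a normalization theorem of Houghton~\cite{Ho}. (The scheme
reappears in later work on Brandt semigroups~\cite{Vo19}.) The absence
of a finite basis is deduced from a separate theorem of
Volkov~\cite{Vo89}.

The proof below needs none of these results. It studies a single object:
the set $D(u,v)$ of two-letter factors whose numbers of occurrences in
the two sides of an identity $u=v$ of $\AC$ have different parity. This
set forms a bipartite graph in which all degrees are even. If it is
empty, one substitution turns both sides into products of commuting
blocks, and the identity follows by sorting the blocks. Otherwise it
contains a cycle, and one application of an identity from the infinite
series in the basis removes that cycle. The evenness of the degrees also
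shows that no finite basis exists.

Section~2 describes the identities of $\AC$ and proves the two results
on bases. Section~3 gives the algorithm and concludes with the main
result, Theorem~\ref{main}. The only prerequisites are Birkhoff's
theorems~\cite[Chapter~II]{BS}: $\var B$ is the class of semigroups
satisfying all identities of $B$, and an identity follows from a system
$\Sigma$ exactly when its sides are linked by a chain of steps
$r\varphi(u)s\to r\varphi(v)s$. Here $u=v$ or $v=u$ is in $\Sigma$, the
substitution $\varphi$ sends letters to nonempty words, and $r,s$ are
possibly empty words.

\section{The semigroup $\AC$ and its identities}

Let $A_2$ consist of a zero $0$ and the four pairs $(i,\lambda)$ with
$i,\lambda\in\{1,2\}$, multiplied by the rule
\[
(i,\lambda)(j,\mu)=
\begin{cases}0&\text{if }\lambda=j=2,\\ (i,\mu)&\text{otherwise.}\end{cases}
\]
With $a=(1,1)$ and $b=(2,2)$, this is the familiar semigroup
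$\langle a,b\mid a^2=aba=a,\ bab=b,\ b^2=0\rangle$. Let $C_2=\{1,-1\}$
be the group of order~2. Then $\AC$ is the subsemigroup
$(A_2\times\{1\})\cup\{(0,-1)\}$ of $A_2\times C_2$. It projects onto
both factors, so its identities are those common to $A_2$ and $C_2$.

Words are nonempty unless stated otherwise. We write $|w|_x$ and
$|w|_{xy}$ for the numbers of occurrences in $w$ of the letter $x$ and
of the factor $xy$; overlaps count, so that $|x^3|_{xx}=2$. The directed
graph $G(w)$ has the letters of $w$ as vertices and the two-letter
factors of $w$ as edges, the edge $xy$ leading from $x$ to $y$. The
first and the last letters of $w$ are marked as \emph{initial} and
\emph{final}, and these marks are part of the graph. A walk is recorded
as the word listing its vertices. In particular, a \emph{closed walk at
$y$} is a walk $cy$ in which the word $c$ begins with $y$.

The following description is that of~\cite{VGK}; the part concerning
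$A_2$ is due to Trahtman~\cite{Tr}.

\begin{prop}\label{ident}
The semigroup $\AC$ satisfies $u=v$ if and only if $G(u)=G(v)$ and
$|u|_x\equiv|v|_x\pmod 2$ for all letters $x$.
\end{prop}

\begin{proof}
The parity condition says that $C_2$ satisfies $u=v$. It remains to show
that $G(w)$ and the values of $w$ in $A_2$ determine each other. If a
letter of $w$ is sent to $0$, the value is $0$. If every letter $x$ is
sent to a pair $(i_x,\lambda_x)$, the value is $0$ when some edge $xy$
has $\lambda_x=i_y=2$; otherwise it is $(i_s,\lambda_t)$, where $s$ is
the initial and $t$ the final vertex. So the graph determines the
values. Conversely, start by sending all letters to $(1,1)$. Changing
the value of $x$ to $0$ reveals whether $x$ is a vertex. Changing only
$i_x$ (only $\lambda_x$) to $2$ reveals whether $x$ is initial (final).
Changing both $\lambda_x$ and $i_y$ to $2$ reveals whether $xy$ is an
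edge.
\end{proof}

In particular, $\AC$ satisfies
\begin{gather}
x^2=x^4,\label{e1}\\
xyx=(xy)^3x,\label{e2}\\
xyxzx=xzxyx,\label{e3}\\
(x_1^2x_2^2\cdots x_n^2)^2=(x_1^2x_2^2\cdots x_n^2)^3,
\qquad n=2,3,\dotsc.\label{e4}
\end{gather}

For words $u,v$ with the same graph, put
\[
D(u,v)=\{\,xy : |u|_{xy}\not\equiv|v|_{xy}\pmod 2\,\}.
\]

\begin{lemma}\label{even}
If $\AC$ satisfies $u=v$, then at each vertex an even number of edges of
$D(u,v)$ start and an even number of edges of $D(u,v)$ end.
\end{lemma}

\begin{proof}
The sum $\sum_y|u|_{xy}$ equals $|u|_x-1$ if $x$ is final and $|u|_x$
otherwise. By Proposition~\ref{ident} it has the same parity as
$\sum_y|v|_{xy}$. This proves the first claim, and the second is
symmetric.
\end{proof}

\begin{lemma}\label{nfb}
No finite set of identities is a basis for $\AC$.
\end{lemma}

\begin{proof}
Suppose that $\Sigma$ is a finite basis, and let $n\ge2$ exceed the
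number of letters in each of its identities. Consider a chain deriving
\eqref{e4}, for this $n$, from $\Sigma$. All words in the chain have the
same graph, with the $2n$ edges $x_ix_i$ and $x_ix_{i+1}$ (indices
modulo $n$). Take any step $r\varphi(u)s\to r\varphi(v)s$ and put
$D=D(r\varphi(u)s,r\varphi(v)s)$. By Lemma~\ref{even},
\[
x_ix_i\in D\iff x_ix_{i+1}\in D\iff x_{i+1}x_{i+1}\in D,
\]
so $D$ contains either all the edges or none.

Since $u$ involves fewer than $n$ letters, some
$z\in\{x_1,\dots,x_n\}$ begins none of the words $\varphi(y)$, where $y$
ranges over the letters of $u$ (which are also those of $v$). Thus $zz$
never straddles two of these words, and
\[
|\varphi(u)|_{zz}=\sum_y|u|_y\,|\varphi(y)|_{zz}
\equiv\sum_y|v|_y\,|\varphi(y)|_{zz}=|\varphi(v)|_{zz}\pmod 2.
\]
As $\varphi(u)$ and $\varphi(v)$ have the same first letter and the same
last letter, attaching $r$ and $s$ increases both counts equally. Hence
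$zz\notin D$, and $D$ is empty. So the parity of every edge count is
constant along the chain. But $x_1x_1$ occurs twice on the left of
\eqref{e4} and three times on the right, a contradiction.
\end{proof}

\begin{note}
As explained in~\cite{VGK}, Lemma~\ref{nfb} goes back to
Mashevitzky~\cite{Ma} and Volkov~\cite{Vo89}. Finding a property of
words preserved by all identities in few letters is a standard method.
The machine-checked proof for $\AC$ reported
in~\cite[Appendix~E]{AHJLN} also applies it to the description in
Proposition~\ref{ident}. We claim no novelty for the method.
\end{note}

\begin{thm}\label{basis}
Every identity of $\AC$ follows from \eqref{e1}--\eqref{e4}. Thus these
identities are a basis for $\AC$.
\end{thm}

The proof requires two lemmas. Call words $u,v$ \emph{equivalent}, and
write $u\sim v$, if $u=v$ follows from \eqref{e1}--\eqref{e3}. For any
words $p,q$ that begin with the letter $x$ we have
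\begin{equation}\label{rules}
px\sim p^3x\qquad\text{and}\qquad pqx\sim qpx.
\end{equation}
Indeed, the first rule is \eqref{e1} if $p=x$ and an instance of
\eqref{e2} otherwise. The second follows from the first and \eqref{e3}:
$pqx\sim p^3q^3x\sim q^3p^3x\sim qpx$.

\begin{lemma}\label{insert}
Let $cy$ be a closed walk in $G(w)$. If $w$ begins or ends with $y$,
then replacing this first or last letter by $c^2y$ gives a word
equivalent to $w$.
\end{lemma}

\begin{proof}
The word $c^2y$ is the closed walk $cy$ traversed twice, so the
statement is left-right symmetric, as are \eqref{e1}--\eqref{e3}. We may
therefore consider only the last letter and write $w=w'y$, with $w'$
possibly empty.

Observe that \emph{if a word $r$ ends with a letter $z$ and contains the
edge $zz'$, then $r$ is equivalent to a word with prefix $rz'$}. Indeed,
write $r=r'pz$, where $pz$ begins with $zz'$ and $r'$ may be empty. Then
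$r\sim r'p\cdot p^2z$ by \eqref{rules}, and $p^2z$ begins with $pz$,
hence with $zz'$.

All edges of $cy$ occur in $w$, so we can apply this observation in turn
to $w$ and to the longer proper prefixes of $w'cy$. It shows that $w$ is
equivalent to a word with prefix $w'cy$. Equivalent words have the same
last letter, so
\begin{equation}\label{return}
w'y\sim w'cdy,
\end{equation}
where $d$ is empty or begins with $y$. By \eqref{rules},
\[
w'y\sim w'cdy\sim w'c^3dy\sim w'cdc^2y\sim w'c^2y.
\]
The last step applies \eqref{return} backwards, which is possible since
$c$ begins with $y$.
\end{proof}

As in~\cite{VGK}, a word is \emph{connected} if it has length at least~2
and its graph is strongly connected.

\begin{lemma}\label{sort}
If $u,v$ are connected words with $G(u)=G(v)$ and $D(u,v)=\varnothing$,
then $u\sim v$.
\end{lemma}

\begin{proof}
For each vertex $y$ of the common graph, choose a closed walk $c_yy$
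that traverses every edge, and define a substitution by
$\theta(y)=c_y^2y$. Let $u=y_0y_1\cdots y_m$, where the $y_i$ are
letters, and replace these letters by their images from left to right.
Lemma~\ref{insert} justifies each replacement. For $y_0$, apply it to
the first letter of $u$. For $y_i$ with $i\ge1$, apply it to the last
letter of the prefix $\theta(y_0\cdots y_{i-1})y_i$, which contains
every edge because $\theta(y_0)$ does. Thus $u\sim\theta(u)$.

Fix a vertex $x$. It occurs in every $\theta(y)$, so we can write
$\theta(y)=a_yb_y$, where $b_y$ begins with $x$ and $a_y$ may be empty.
Then
\[
\theta(u)=a_{y_0}\,(b_{y_0}a_{y_1})(b_{y_1}a_{y_2})\cdots
(b_{y_{m-1}}a_{y_m})\,b_{y_m}.
\]
Each edge $yz$ contributes $|u|_{yz}\ge1$ copies of the block
$(b_ya_z)$. All the blocks, and the last factor $b_{y_m}$, begin with
$x$. Hence \eqref{rules} lets us sort the blocks according to a fixed
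order of the edges and then reduce the exponent of $(b_ya_z)$ to $1$ if
$|u|_{yz}$ is odd and to $2$ if it is even. The same procedure applied
to $v$ yields the same word.
\end{proof}

\begin{note}
The rules \eqref{rules} say that closed walks at a vertex commute and
equal their cubes. Lemmas~\ref{insert} and~\ref{sort} are thus
analogues modulo~2 of Simon's theorem on graph congruences
(see~\cite[Chapter~VIII]{Ei}), and extending a walk one edge at a time
is an idea from its proof. For graph congruences with modular counting,
see Th\'erien and Weiss~\cite{TW}. Routing every edge through a base
vertex is the usual way to compute the fundamental group of a graph.

The regularity lemma of~\cite{VGK}, which we do not need, is a special
case of Lemma~\ref{insert}: a connected word $w$ with first letter $x$
extends to a closed walk $wsx$, with $s$ possibly empty, and then
$w\sim(ws)^2w=w(sws)w$.
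\end{note}

\begin{proof}[Proof of Theorem~\ref{basis}]
Let $u=v$ hold in $\AC$, and put $G=G(u)=G(v)$. Suppose first that $u$,
and hence $v$, is connected. We use induction on the size of $D=D(u,v)$.
The case $D=\varnothing$ is Lemma~\ref{sort}.

Let $D\ne\varnothing$. Take a left and a right copy of each vertex of
$G$, and join the left copy of $y$ to the right copy of $z$ whenever
$yz\in D$. By Lemma~\ref{even} all degrees in this undirected bipartite
graph are even, so it contains a cycle. In other words, for some
$n\ge2$ the set $D$ contains $2n$ distinct edges of the form
\begin{equation}\label{cycle}
y_1z_1,\ y_1z_2,\ y_2z_2,\ y_2z_3,\ \dots,\ y_nz_n,\ y_nz_1.
\end{equation}
For each $i$ choose a walk $p_i$ in $G$ from $z_i$ to $y_i$, and put
$t=p_1^2p_2^2\cdots p_n^2$. The edges joining consecutive factors in
\[
tz_1=p_1\cdot p_1\cdot p_2\cdot p_2\cdots p_n\cdot p_n\cdot z_1
\]
are exactly those in \eqref{cycle}, while the occurrences of edges
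inside the factors come in pairs. So $tz_1$ is a closed walk in $G$, and
\eqref{cycle} lists the edges that it traverses an odd number of times.

Since $G$ is strongly connected, there is a closed walk $cx$ at the
initial vertex $x$ such that $t^2$ is a factor of $c$. By
Lemma~\ref{insert} we have $u\sim c^2u$, and passing from $u$ to $c^2u$
changes every edge count by an even number. Now use \eqref{e4} to
replace one factor $t^2$ of $c^2u$ by $t^3$, and call the result $u'$.
This adds one traversal of $tz_1$, so $D(u',v)$ is $D$ with the edges
\eqref{cycle} removed. The identity $u=u'$ follows from
\eqref{e1}--\eqref{e4}; in particular, $u'=v$ holds in $\AC$ and
$G(u')=G$. By induction $u'=v$ also follows from
\eqref{e1}--\eqref{e4}, and hence so does $u=v$.

Now let $u$ be arbitrary. A walk never returns to a strongly connected
component that it has left. Hence $u=u_1\cdots u_k$, where the sets of
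letters of $u_1,\dots,u_k$ are the distinct strongly connected
components of $G$. The only edges between different components lead from
the last letter of some $u_i$ to the first letter of $u_{i+1}$. The walk
$v$ has the same endpoints as $u$ and traverses all edges of $G$, so
$v=v_1\cdots v_k$ with $G(v_i)=G(u_i)$. Each letter belongs to just one
component, so Proposition~\ref{ident} shows that every identity
$u_i=v_i$ holds in $\AC$. If $u_i$ has length~1, this identity is
trivial; otherwise $u_i$ is connected and the case above applies.
Multiplying these identities gives $u=v$.
\end{proof}

\begin{note}
The link between cycles of a bipartite graph and products of idempotents
is due to Graham~\cite{Gr} and Houghton~\cite{Ho}. The word $t$ is a
syntactic form of their idea.
\end{note}

\section{A cubic algorithm for \VM{$\AC$}}

Once Theorem~\ref{basis} is available, the algorithm is essentially that
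of~\cite{VGK}. Let a finite semigroup $S$ be given by its multiplication
table; as there, a table lookup counts as one step. By
Theorem~\ref{basis}, we have $S\in\var\AC$ exactly when $S$ satisfies
\eqref{e1}--\eqref{e4}.

First check \eqref{e1}--\eqref{e3} under all evaluations, in $O(|S|^3)$
steps, and reject $S$ if one of them fails. Next compute the
subsemigroup $T$ generated by $Q=\{s^2:s\in S\}$. To do so, start with
$Q$ and multiply each element found, once, on the right by every element
of $Q$; this takes $O(|S|^2)$ steps. Since $s^2=s^2s^2$ by \eqref{e1},
the elements of $T$ are precisely the values of the words
$x_1^2\cdots x_n^2$ with $n\ge2$. Therefore the whole series \eqref{e4}
holds in $S$ if and only if $t^2=t^3$ for all $t\in T$, which takes
$O(|S|)$ steps to check.

Together with Lemma~\ref{nfb}, this proves the main theorem
of~\cite{VGK}.

\begin{thm}\label{main}
The semigroup $\AC$ of order $6$ is nonfinitely based, and there is an
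algorithm that decides in time $O(|S|^3)$ whether a finite semigroup $S$
belongs to $\var\AC$.
\end{thm}

\end{document}
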